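\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand*{\dd}{\mathrm{d}}
\newcommand*{\NN}{\mathbf{N}}
\newcommand*{\RR}{\mathbf{R}}
\newcommand*{\QQ}{\mathbf{Q}}
\newcommand*{\Aut}{\mathrm{Aut}}
\newcommand*{\se}{\subseteq}
\newcommand*{\fhi}{\varphi}
\newcommand*{\Vsm}{V_{\mathrm{sm}}}

\title[Inadmissible representations from eigenfunctions]{Inadmissible representations\\ from eigenfunctions on the tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Monod's theorem that the automorphism group of a regular tree has irreducible inadmissible Banach representations whose smooth vectors contain no algebraically irreducible subrepresentation. The group simply acts by translation on bounded vector-valued eigenfunctions of the adjacency operator.
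\end{abstract}
\maketitle

\section{Introduction}

\subsection{Context}
Let $G$ be a totally disconnected locally compact group, represented by bounded operators on a Banach space $V$. We assume the representation \textbf{continuous}, meaning that every orbit map $G\to V$ is continuous. The vectors with open stabilizer are called \textbf{smooth}; they form a dense invariant subspace $\Vsm$.

There are two notions of irreducibility to compare. We say that $V$ is \textbf{topologically irreducible} when $0$ and $V$ are its only closed invariant subspaces. A non-zero invariant subspace $M\se \Vsm$ is \textbf{algebraically irreducible} when $0$ and $M$ are its only invariant subspaces, closed or not.

The usual way to pass from the first notion to the second is to know that $V$ is \textbf{admissible}: each open subgroup fixes only a finite-dimensional subspace of $V$.

\subsection{Tree groups}
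For the automorphism group of a regular tree, Olshanskii showed that the algebraically irreducible smooth representations are admissible, and he classified them~\cite{Ol75,Ol77}. Admissibility also holds for the irreducible unitary representations, see~\cite{FTN}. Monod recently discovered that none of this carries over to Banach spaces.

\begin{ithm}[Monod~\cite{Monod}]\label{ithm:A}
Let $T$ be a regular tree of finite valency at least three. Then $G=\Aut(T)$ has a continuous representation on a Banach space $V$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $V$ is topologically irreducible;
\item $V$ is not admissible;
\item $\Vsm$ has no non-zero algebraically irreducible subrepresentation.
\end{enumerate}
\end{ithm}

The purpose of this note is to give a simpler proof. It shows in addition that $G$ can be made to act by isometries.

Like Monod, we start from an operator $\alpha$ on a Banach space $W$ without invariant subspaces, as provided by Enflo~\cite{Enflo} and Read~\cite{Read84}, and we realize it as the Hecke operator on the vectors fixed by a vertex stabilizer. This use of the invariant subspace problem goes back to Soergel's work on $\mathbf{SL}(2,\RR)$~\cite{Soergel}, where it is credited to Vogan. The operator $\alpha$ is our only external input for Theorem~\ref{ithm:A}, and Remark~\ref{rem:needed} explains why it is needed.

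The difference lies in the choice of $V$. Monod works with $W$-valued functions on the boundary of $T$, twisting the action by an operator obtained from $\alpha$ by holomorphic functional calculus. The main step is then to find a vertex-fixed vector in every non-zero closed invariant subspace, which he does by studying minimal complete subtrees. For~(iii), he appeals to Olshanskii's theorem or to a Gelfand pair argument.

We use functions on $T$ itself, with the untwisted action. The main step then disappears: a non-zero function is non-zero at some vertex, and averaging around that vertex does not change its value there. No functional calculus is needed, and~(iii) follows at once from the linear independence of $w,\alpha w,\alpha^2w,\ldots$

For scalar functions, this averaging is the classical way to attach an irreducible representation to a spherical function; see Godement~\cite{Godement} and Helgason~\cite[Ch.~IV]{Helgason}. On trees, the recurrence~\eqref{eq:rec} below is standard~\cite{Cartier,FTN}, and functions on the vertices also serve as a model in Viola's work~\cite{Viola}. Our contribution is to run this argument with an operator in place of the eigenvalue.

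\medskip
Monod further shows that $V$ can be $L^1$, or isometric to its bidual. We recover both statements by changing the norm, giving up the isometry of the action. The duality theory of Bochner spaces used in~\cite{Monod} is not required.

\begin{ithm}\label{ithm:B}
In Theorem~\ref{ithm:A}, one can take $V=\ell^p(\NN,Y)$ for any $1\le p<\infty$ and any non-reflexive Banach space $Y$ with a Schauder basis.

In particular, $V$ can be $L^1$, and it can be a space isometrically isomorphic to its bidual.
\end{ithm}

\section{Proofs}

\subsection{The tree}
Let $q+1\geq 3$ be the valency of $T$. We view $T$ as a set of vertices with distance $d$ and adjacency relation $\sim$. Choose a root $o$, write $|x|=d(o,x)$ and let $K<G$ be the stabilizer of $o$, a compact open subgroup. The group $G$ is transitive on $T$, and $K$ is transitive on each sphere around $o$.

Let $W$ be an infinite-dimensional Banach space with a bounded operator $\alpha$ whose only closed invariant subspaces are $0$ and $W$. Such pairs exist by~\cite{Enflo,Read84}. We normalize $\alpha$ so that $\|\alpha\|\le 1$.

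Call $f\colon T\to W$ an \textbf{eigenfunction} if
\begin{equation}\label{eq:eigen}
\sum_{y\sim x} f(y)=\alpha f(x)\qquad\text{for all } x\in T.
\end{equation}
This condition is preserved by the translation action $(gf)(x)=f(g^{-1}x)$.

A $K$-fixed function has the form $f(x)=w_{|x|}$, and for such a function \eqref{eq:eigen} says that $(q+1)w_1=\alpha w_0$ and $qw_{n+1}+w_{n-1}=\alpha w_n$ for $n\ge1$. Hence for each $w\in W$ there is \emph{exactly one} $K$-fixed eigenfunction with value $w$ at $o$. It is $\fhi_w(x)=P_{|x|}w$, where the $P_n$ are the polynomials in $\alpha$ given by
\begin{equation}\label{eq:rec}
P_0=1,\qquad P_1=\frac{\alpha}{q+1},\qquad P_{n+1}=\frac{\alpha P_n-P_{n-1}}{q}.
\end{equation}
Since $q\geq2$, induction gives $\|P_n\|\le1$ for all $n$. Thus $w\mapsto\fhi_w$ is a linear isometric embedding of $W$ into $\ell^\infty(T,W)$.

\subsection{The representations}\label{sec:rep}
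Let $X=\ell^\infty(T,W)$ and define
\[
V=\overline{\operatorname{span}}\,\{g\fhi_w : g\in G,\ w\in W\}\ \se\ X .
\]
The group $G$ acts on $V$ by isometries. For later reference, the proof of Theorem~\ref{ithm:A} will only use the following properties of the Banach space $X$ of functions $T\to W$:
\begin{enumerate}[label=(\alph*)]
\item the inclusion $\ell^\infty(T,W)\se X$ and the evaluations $f\mapsto f(x)$ are continuous;
\item $G$ acts on $X$ by bounded operators, and $K$ by isometries.
\end{enumerate}

By~(a), all elements of $V$ are eigenfunctions. The representation on $V$ is continuous: the vectors $g\fhi_w$ are smooth, they span a dense subspace, and the identity neighbourhood $K$ acts by isometries.

\subsection{Invariant subspaces}
Subrepresentations of $V$ are controlled by the values that their elements take.

\begin{prop}\label{prop:values}
Let $M\se V$ be a $G$-invariant subspace which is either closed or contained in $\Vsm$. Then
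\[
W_M=\{f(x): f\in M,\ x\in T\}
\]
is an $\alpha$-invariant subspace of $W$, and $\fhi_w\in M$ for every $w\in W_M$.
\end{prop}

\begin{proof}
By transitivity, $W_M=\{f(o):f\in M\}$. This is a subspace, and it is $\alpha$-invariant by~\eqref{eq:eigen}.

Given $f\in M$, form the average $\int_K kf\,\dd k$ for the Haar probability measure. It belongs to $M$, either because $M$ is closed or because the orbit $Kf$ is finite. It is a $K$-fixed eigenfunction with value $f(o)$ at $o$, so it equals $\fhi_{f(o)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithm:A}]
(i) Let $M\neq0$ be a closed invariant subspace of $V$. Then $W_M$ is non-zero and $\alpha$-invariant, hence dense in $W$. By Proposition~\ref{prop:values} and the continuity of $w\mapsto\fhi_w$, the space $M$ contains $\fhi_w$ for all $w\in W$. Therefore $M=V$.

(ii) The open subgroup $K$ fixes the infinite-dimensional space $\{\fhi_w:w\in W\}$.

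(iii) Let $M\neq0$ be an invariant subspace of $\Vsm$ and pick $w\ne0$ in $W_M$. By Proposition~\ref{prop:values}, $M$ contains $\fhi_w$ and $\fhi_{\alpha w}$. The vectors $w,\alpha w,\alpha^2w,\ldots$ are linearly independent, since otherwise they would span a non-zero finite-dimensional $\alpha$-invariant subspace. Now
\[
M'=\big\{f\in M : f \text{ takes all its values in } \operatorname{span}\{\alpha w,\alpha^2w,\ldots\}\big\}
\]
is a $G$-invariant subspace of $M$. It contains $\fhi_{\alpha w}\neq0$ but not $\fhi_w$. So $M$ is not algebraically irreducible.
\end{proof}

\subsection{A change of norm}
We turn to Theorem~\ref{ithm:B}. Fix $1\le p<\infty$, put $r=1/(2q+2)$, and from now on let $X$ be the space of functions $f\colon T\to W$ for which
\[
\|f\|^p=\sum_{x\in T}\big(r^{|x|}\,\|f(x)\|\big)^p
\]
is finite. Property~(a) holds because the sphere of radius $n$ has at most $(q+1)^n$ vertices. Property~(b) holds because $|gx|\geq|x|-|go|$, so that $g$ has norm at most $r^{-|go|}$. Consequently the space $V\se X$, defined as in Section~\ref{sec:rep}, is again a continuous representation satisfying (i)--(iii). It remains to recognize it as a Banach space.

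\begin{prop}\label{prop:iso}
The space $V$ is isomorphic to $\ell^p(\NN,W)$.
\end{prop}

\begin{proof}
Denote by $C(x)$ the set of children of $x$ in the rooted tree and by $x^-$ the parent of $x$, with the convention $f(o^-)=0$. Define an operator $L$ on $X$ by
\[
Lf(o)=f(o),\qquad Lf(y)=f(y)-\frac{\alpha f(x)-f(x^-)}{\#C(x)}\quad\text{for } y\in C(x).
\]
The shift $Sf(y)=f(y^-)$ has norm at most $r(q+1)^{1/p}\le\frac12$. Thus
\[
\|f-Lf\|\le\|Sf\|+\|S^2f\|\le\tfrac34\|f\|
\]
and $L$ is invertible. If $f$ is an eigenfunction, then~\eqref{eq:eigen} shows that $L$ just \emph{subtracts from $f$ its mean on each set $C(x)$}. Therefore $LV$ is a closed subspace of
\[
Z=\Big\{u\in X : \sum_{y\in C(x)}u(y)=0\ \text{ for all } x\in T\Big\}.
\]

We claim that $LV=Z$. By truncation to balls, $Z$ is the closed span of the functions $w\delta_o$ and $w(\delta_y-\delta_z)$, where $w\in W$ and $y,z$ are distinct children of one vertex $x$. For the first kind, we have $L\fhi_w=w\delta_o$. For the second, consider the following difference of two translates of $\fhi_w$:
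\[
f(t)=P_{d(y,t)}\,w-P_{d(z,t)}\,w\qquad(t\in T).
\]
It vanishes outside the two subtrees rooted at $y$ and at $z$, and on each of them it depends only on $|t|$. So $f(o)=0$ and $f$ is constant on $C(x')$ for every $x'\neq x$. On $C(x)$ it agrees with $(w-P_2w)(\delta_y-\delta_z)$, which has mean zero. Hence
\[
Lf=(w-P_2w)(\delta_y-\delta_z).
\]
By~\eqref{eq:rec} we have $\|P_2\|\le\frac12(\frac13+1)<1$, so $1-P_2$ is onto and the claim follows.

Finally, mark one child of every vertex and let $D$ be the countably infinite set of unmarked vertices. For $u\in Z$, the value at a marked vertex is minus the sum of the values at its siblings, which number at most $q$ and have the same weight. Thus $u\mapsto(r^{|x|}u(x))_{x\in D}$ is an isomorphism of $Z$ onto $\ell^p(D,W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithm:B}]
Extending constructions of Read, Grivaux and Roginskaya proved the following~\cite[Theorem~1.1]{GR}: if $Y$ is a non-reflexive Banach space with a Schauder basis and $1\le p<\infty$, then $\ell^p(\NN,Y)$ carries a bounded operator with no non-trivial closed invariant subspace. We take this space as $W$. Proposition~\ref{prop:iso} gives
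\[
V\cong\ell^p(\NN\times\NN,Y)\cong\ell^p(\NN,Y),
\]
and we transport the representation along this isomorphism.

For $p=1$ and $Y=L^1([0,1])$, which has the Haar basis, the resulting space is $L^1([0,\infty))$.

For $p=2$, let $Y$ be the James space $J$, which is non-reflexive, has a Schauder basis and is isometrically isomorphic to $J^{**}$~\cite{James}. (In this case the operator is due to Read~\cite{Read89}.) The bidual of $\ell^2(\NN,J)$ is $\ell^2(\NN,J^{**})$, which is isometrically isomorphic to $\ell^2(\NN,J)$.
\end{proof}

\begin{rem}
All that we used about $G$ is that it is a closed subgroup of $\Aut(T)$, transitive on $T$, with $K$ transitive on spheres. Both theorems therefore hold also for $\mathbf{PGL}_2(F)$, where $F$ is a non-Archimedean local field, acting on its Bruhat--Tits tree.
\end{rem}

\begin{rem}\label{rem:needed}
Any topologically irreducible continuous representation $V$ whose space $V^K$ of $K$-fixed vectors is infinite-dimensional yields a counterexample to the invariant subspace problem. Indeed, the Hecke algebra of $(G,K)$ is generated by the adjacency element~\cite{Cartier,FTN}, which acts on $V^K$ by a bounded operator $\beta$. If $W_0\se V^K$ is non-zero, closed and $\beta$-invariant, then the span of $GW_0$ is dense in $V$ and averaging over $K$ maps it into $W_0$. Hence $W_0=V^K$.
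\end{rem}

A counterexample to the invariant subspace problem on Hilbert space was announced in December 2026 by Anthropic; see~\cite{MG} for an account and an extension to $L^p$. Nothing above depends on that announcement. Granting it, Proposition~\ref{prop:iso} with $p=2$ shows that $V$ can be a Hilbert space, as does the construction of~\cite{Monod}.

\end{document}
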